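\documentclass[12pt,a4paper]{article}
\usepackage{cite}
\usepackage{fullpage}
\usepackage[centertags]{amsmath}
\allowdisplaybreaks[4]
\usepackage{amssymb}
\usepackage{bm}
\begin{document}

\begin{flushright}
\textsf{Claude. Autonomous unpublished manuscript}
\end{flushright}
\vspace{1cm}
\begin{center}
\Large\bfseries
Optimal Bound on the Effect of Majorana Phases\\ in Neutrino Oscillations
\end{center}

\begin{abstract}
It is shown that, beyond the ultrarelativistic approximation, the
cancellation of the Majorana phases in flavor oscillations in matter is
replaced by a sharp inequality. For any number of neutrinos and any static
planar profile, the phases change a probability by at most
$\sin[\min(\Theta,\pi/2)]$, plus a small remainder which is bounded
explicitly. In ordinary matter
$\Theta\simeq(m_1m_2/4E^2)\int\sqrt2\,G_{\text{F}}N_e\,dz$,
where $m_1$ and $m_2$ are the two largest masses. The bound is saturated,
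even when $\Theta$ is of order one and antineutrino production is
negligible. The $\nu_e$ survival probability determines in principle all the
Majorana phases, signs included, and its asymmetry under the exchange of
source and detector is exactly odd in them. It is also shown, to all orders
in the couplings, that decoherence and absorption due to
lepton-number-conserving interactions cannot remove the suppression by
$m^2/E^2$.
\end{abstract}

It has long been known that the Majorana phases drop out of the flavor
transition probabilities in vacuum \cite{BHP,Doi,SV} and in matter
\cite{LPST}, and Ref.~\cite{Giunti} showed that a beam described as a
superposition of flavors is no exception. In matter, however, the proof uses
the ultrarelativistic evolution equation. At higher order in the masses the
phases do appear: in neutrino-antineutrino oscillations \cite{SV,dGKM}, in
some lepton-number-conserving reactions \cite{NP}, in helicity transitions
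in anisotropic media \cite{CFV,DKR}, and in the pair-creation channels of a
recent treatment of vacuum oscillations \cite{BMT}. The work closest to ours
is Ref.~\cite{LHH}. There the field equation of two Majorana neutrinos in
uniform matter was solved, and the energy levels and time-averaged chiral
probabilities were found to depend on the cosine of twice the Majorana phase.

It has also been argued that decoherence \cite{BF,CGL,BD} or decay \cite{DPU}
makes the phases visible with no suppression at all. This goes against the
expectation that all such effects are suppressed by powers of $m/E$
\cite{Kayser,Johns}, which has been justified for Standard Model processes in
Ref.~\cite{AT}. An order in $m/E$, however, does not limit an effect which
can accumulate over a long distance, and we know of no quantitative bound.
In the following we derive the optimal one for static matter,
Eq.~(\ref{main}). We then show that lepton-number-conserving oscillations
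carry complete information on the phases, Eqs.~(\ref{regen}) and
(\ref{mirror}), and we obtain a bound for a general
lepton-number-conserving environment, Eq.~(\ref{open}).

We consider $n\geq2$ Majorana neutrinos, labeled in order of
\emph{decreasing} mass, $m_1>m_2>\dots>m_n>0$, with the unitary mixing matrix
\begin{equation}
U=U_0D(\alpha)\,,
\qquad
D(\alpha)=\text{diag}(e^{i\alpha_1},\dots,e^{i\alpha_n})\,.
\end{equation}
The medium is described by the Lagrangian
$-\sum_{a,b}\overline{\nu_{aL}}\gamma^\rho(V_\rho)_{ab}\,\nu_{bL}$, where the
$V_\rho(x)$ are Hermitian matrices in flavor space. When we vary $\alpha$ we
keep fixed the masses, $U_0$, and the medium, that is, its couplings in the
flavor basis. Let $\psi_L$ and $\psi_R$ be the columns with components
$e^{i\alpha_k}\nu_{kL}$ and $e^{i\alpha_k}(\nu_{kL})^c$. The flavor fields are
the components of $U_0\psi_L$, so the phases do not appear in the
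charged-current vertices. With $m=\text{diag}(m_k)$, the field equations
(see Ref.~\cite{LHH}) become
\begin{equation}
\gamma^\rho(i\partial_\rho-W_\rho)\psi_L=m\psi_R\,,
\qquad
\gamma^\rho(i\partial_\rho+\widetilde W_\rho)\psi_R=m\psi_L\,,
\label{field}
\end{equation}
where
\begin{equation}
W_\rho=U_0^\dagger V_\rho U_0\,,
\qquad
(\widetilde W_\rho)_{jk}=e^{2i(\alpha_j-\alpha_k)}(W_\rho)_{jk}^*\,.
\label{Wt}
\end{equation}
Dirac neutrinos obey the same equations with $\widetilde W_\rho=0$.

Hence the phases enter only through the potential felt by the right-handed
component. Their cancellation is exact, at any energy, if the $W_\rho$ are
diagonal, as in vacuum or with a flavor-blind potential. In ordinary matter
they are not diagonal.

Let us consider a static medium with $V_\rho=(V(z),\bm0)$, placed between a
source at $z=0$ and a detector at $z=L$, both in vacuum. We take $V(z)$
continuously differentiable; steps are obtained as limits. For a wave of
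energy $E>m_1$ traveling along $z$, the spin along $z$ is conserved. We follow
the negative helicity. (If the source or the detector is axially symmetric
the two helicities do not interfere, and the positive one contributes to the
rate at relative order $m^4/E^4$.) Equation~(\ref{field}) reduces to
\begin{equation}
i\partial_z\psi_L=(W-E)\psi_L+m\psi_R\,,
\qquad
i\partial_z\psi_R=(E+\widetilde W)\psi_R-m\psi_L\,,
\end{equation}
where $\psi_L$ and $\psi_R$ are now vectors in $\mathbb{C}^n$. We introduce the
diagonal matrices $p$, $c$, $s$ with elements
\begin{equation}
p_k=\sqrt{E^2-m_k^2}\,,
\qquad
c_k=\sqrt{\frac{E+p_k}{2p_k}}\,,
\qquad
s_k=\sqrt{\frac{E-p_k}{2p_k}}\simeq\frac{m_k}{2E}\,,
\end{equation}
which satisfy $c^2-s^2=1$, $c^2+s^2=E/p$ and $2cs=m/p$. Setting
$\psi_L=cf+sr$ and $\psi_R=sf+cr$, we obtain without approximation
\begin{equation}
i\partial_zf=hf+gr\,,
\qquad
i\partial_zr=\bar hr-g^\dagger f\,,
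\label{fr}
\end{equation}
with
\begin{equation}
h=-p+cWc-s\widetilde Ws\,,
\qquad
\bar h=p-sWs+c\widetilde Wc\,,
\qquad
g=cWs-s\widetilde Wc\,.
\label{h}
\end{equation}
In vacuum $f$ is the forward neutrino wave, and $r$ is a backward wave of
positive helicity, i.e.\ a reflected antineutrino. The boundary condition is
$r(L)=0$. Since $h$ and $\bar h$ are Hermitian, the flux $|f|^2-|r|^2$ is
constant:
\begin{equation}
|f(z)|^2=|f(L)|^2+|r(z)|^2\,.
\label{flux}
\end{equation}
Therefore the linear map $f(L)\mapsto f(0)$ is invertible, and its inverse,
the transmission matrix $T$, has operator norm $\|T\|\leq1$.

A charged-current source of flavor $a$ generates a jump of $\psi_L$ with
components proportional to $(U_0)_{ak}^*$, and a detector of flavor $b$
couples to $(U_0\psi_L)_b$. Thus the oscillation probability is
\begin{equation}
P(\alpha)=|\varphi_{\text{D}}^\dagger\,T(\alpha)\,\varphi_{\text{S}}|^2\,,
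\label{P}
\end{equation}
where $\varphi_{\text{S}}$ and $\varphi_{\text{D}}$ are the unit vectors with
components proportional to $c_k(U_0)_{ak}^*$ and $c_k(U_0)_{bk}^*$. Our bound
holds for any two unit vectors independent of $\alpha$. It therefore covers
coherent superpositions of flavors and, by averaging, incoherent mixtures.

The first step is to eliminate the reflected wave with a controlled error. We
define
\begin{equation}
\tau=\int\|V\|\,dz\,,
\qquad
\Omega=\int\|\partial_zV\|\,dz\,,
\qquad
\beta=\frac{m_1\Omega}{p_1^2}\,,
\qquad
\zeta=\frac{m_1^2\,\Omega\,\tau}{p_1^3}\,,
\end{equation}
and we assume only that
\begin{equation}
E\Omega/p_1^2\leq1/10\,,
\qquad
\zeta\leq1/10\,.
\label{hyp}
\end{equation}
These conditions require neither $m\ll E$ nor adiabatic flavor evolution.
Let $S$ be the unitary matrix which evolves the solutions of
$i\partial_zf=hf$ from $0$ to $L$. We claim that, for $|f(0)|=1$,
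\begin{equation}
|r(z)|\leq\beta\,,
\qquad
\|T-S\|\leq\zeta\,.
\label{rem}
\end{equation}

The proof uses the integration by parts familiar from the adiabatic theorem.
Since $\|W\|=\|\widetilde W\|=\|V\|\leq\Omega/2$, and $p_1$ is the smallest
momentum, we have
\begin{equation}
\|g\|\leq\frac{m_1}{p_1}\|V\|\,,
\qquad
\|h+p\|,\ \|\bar h-p\|\leq\frac{E}{p_1}\|V\|\leq\frac{p_1}{20}\,.
\end{equation}
Likewise $\|\partial_zg\|\leq m_1\|\partial_zV\|/p_1$ and
$\|\partial_zh\|,\|\partial_z\bar h\|\leq E\|\partial_zV\|/p_1$. Both $\bar h$
and $-h$ are at least $0.95\,p_1$. Hence, for any matrix $Q$, the equation
$\bar hX-Xh=Q$ has the unique solution
$X=\int_0^\infty e^{-\bar hu}Qe^{hu}du$, with $\|X\|\leq\|Q\|/(1.9\,p_1)$.
We take $Q=g^\dagger$. Then $\partial_zX$ solves the same equation with
$Q=\partial_zg^\dagger-(\partial_z\bar h)X+X\partial_zh$, and we find
\begin{equation}
\|X\|\leq0.27\,\beta\,,
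\qquad
\int\|\partial_zX\|\,dz\leq\frac{\beta}{1.9}\left(1+\frac{0.1}{1.9}\right)
\leq0.56\,\beta\,.
\end{equation}
By Eq.~(\ref{fr}), the vector $q=r-Xf$ satisfies
\begin{equation}
i\partial_zq=\bar hq-i(\partial_zX)f-Xgr\,,
\qquad
q(L)=0\,.
\end{equation}
Let $f_*$ and $r_*$ be the maxima of $|f|$ and $|r|$. Since $\bar h$ generates
a unitary evolution and $\int\|g\|\,dz\leq\zeta/\beta$, it follows that
\begin{equation}
r_*\leq(0.27+0.56)\,\beta f_*+0.27\,\zeta\,r_*\,,
\end{equation}
and so $r_*\leq0.86\,\beta f_*$. From Eq.~(\ref{flux}) we have
$f_*^2\leq1+r_*^2$. As $\beta\leq1/10$, this gives $f_*\leq1.01$ and
$r_*\leq\beta$. Finally, the first of Eqs.~(\ref{fr}) yields
$|f(L)-Sf(0)|\leq r_*\int\|g\|\,dz\leq\zeta$, which proves Eq.~(\ref{rem}).

The matrix $h+p$ is the potential evaluated between free massive spinors, as
in mean-field treatments \cite{KRV}. Equation~(\ref{rem}) guarantees that its
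last term, the only one containing the phases, is not canceled by the
reflected wave. For $E\gg m_1$ this term reads, in the flavor basis,
\begin{equation}
-U_0s\widetilde WsU_0^\dagger\simeq-\frac{M^\dagger V^*M}{4E^2}\,,
\qquad
M=U^*mU^\dagger\,.
\end{equation}

Let us now compare two sets of phases, $\alpha$ and $\alpha'$. We denote by
$w(z)$ the difference between the largest and smallest eigenvalues of $V(z)$.
The matrices $\widetilde W(\alpha)$ and $\widetilde W(\alpha')$ have the
spectrum of $V$ and equal diagonal elements. Their difference $\Delta$ thus has
$\|\Delta\|\leq w$ and $\Delta_{11}=0$. The latter property allows us to
replace the obvious estimate $\|s\Delta s\|\leq s_1^2w$ with a better one.
With $\tilde s=\text{diag}(s_1,s_2,\dots,s_2)$ and
$Y=\text{diag}(1,-1,\dots,-1)$, one verifies block by block that
\begin{equation}
\tilde s\Delta\tilde s
=\frac{s_2(s_1+s_2)}{2}\,\Delta-\frac{s_2(s_1-s_2)}{2}\,Y\Delta Y\,.
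\end{equation}
Since $\|s\tilde s^{-1}\|\leq1$, we obtain
\begin{equation}
\|h(\alpha)-h(\alpha')\|=\|s\Delta s\|\leq s_1s_2w\,.
\end{equation}
As the end point of the evolution goes from $0$ to $L$, the unit vector
$S(\alpha')^\dagger S(\alpha)\varphi_{\text{S}}$ therefore describes a path of
length at most $s_1s_2\int w\,dz$. This length bounds the angle $\vartheta$
between the rays of $S(\alpha)\varphi_{\text{S}}$ and
$S(\alpha')\varphi_{\text{S}}$. The difference of the projectors on the two
rays has norm $\sin\vartheta$, and replacing $S$ with $T$ changes each
probability by at most $2\zeta$. We arrive at our main result,
\begin{equation}
\boxed{\;
|P(\alpha)-P(\alpha')|\leq\sin\!\left[\min\!\left(\Theta,\frac\pi2\right)\right]+4\zeta\,,
\qquad
\Theta=s_1s_2\int_0^Lw\,dz\,.
\;}
\label{main}
\end{equation}

In ordinary matter, at tree level,
\begin{equation}
V=V_e\,\text{diag}(1,0,\dots,0)+V_{\text{NC}}\,,
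\qquad
w=V_e=\sqrt2\,G_{\text{F}}N_e\,,
\label{ord}
\end{equation}
where $V_{\text{NC}}$ is flavor-blind. For $E\gg m_1$ we have
$\Theta\simeq(m_1m_2/4E^2)\int V_e\,dz$, and $\zeta/\Theta$ is of order
$(m_1/m_2)\,\Omega/E$. Thus the effect is limited by the electron column
density alone, whatever resonances are crossed. Along a diameter of the Earth
$\int V_e\,dz\approx20$. For $m_1\leq0.1\,\text{eV}$ and $E=1\,\text{MeV}$ the
bound is then below $10^{-13}$.

In order to see that Eq.~(\ref{main}) is optimal, we consider $\nu_e$ survival
with two maximally mixed neutrinos in ordinary matter. For
$\alpha_1-\alpha_2=0$ and $\pi/2$ we have, respectively,
\begin{equation}
h=-p+V_{\text{NC}}+\tfrac12V_e+\tfrac12V_e\,\mu_\mp\,\sigma_1\,,
\qquad
\mu_\mp=c_1c_2\mp s_1s_2\,,
\end{equation}
where the Pauli matrix acts on the mass index. Let $\delta=p_2-p_1$. We take a
uniform layer of thickness $\ell$, with $\tau_e=V_e\ell$ and
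$V_{\text{NC}}\propto V_e$, separated from both the source and the detector by
a distance $\pi/2\delta$. In the limit $\delta\ell\to0$ and $c_1/c_2\to1$, the
vectors in Eq.~(\ref{P}) are $(1,1)/\sqrt2$ and, up to a phase,
$S=e^{-i\pi\sigma_3/4}e^{-i\tau_e\mu_\mp\sigma_1/2}e^{-i\pi\sigma_3/4}$. The
corresponding probabilities and their difference are
\begin{equation}
P_\mp=\sin^2\frac{\tau_e\mu_\mp}{2}\,,
\qquad
P_+-P_-=\sin(\tau_ec_1c_2)\,\sin\Theta\,.
\label{sat}
\end{equation}
There are two useful ways of reaching this limit:
\begin{enumerate}
\renewcommand{\labelenumi}{(\theenumi)}
\item
We fix any two masses and a layer with $\tau_e=\pi/2$, and let $E\to\infty$.
The probability computed with $S$ is a smooth function of $\mu$, $\delta\ell$
and $c_1/c_2$, and by Eq.~(\ref{sat}) its derivative with respect to $\mu$
tends to $\tau_e/2$. Since $\mu_+-\mu_-=2s_1s_2$ and $\zeta/\Theta\to0$, the
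ratio of the two sides of Eq.~(\ref{main}) tends to one. Hence the coefficient
$m_1m_2/4E^2$ cannot be lowered for any pair of masses.
\item
We fix any $\Theta\in(0,\pi/2]$ and an integer $N\geq1$, put
$\tau_e=2\pi N+\pi/2-\Theta$, and choose $E/m_1$ so that
$s_1^2=\Theta/\tau_e$. Then we let $m_2\to m_1$ with $\ell=(E\delta)^{-1/2}$.
In this limit $\delta\ell$, $\beta$ and $\zeta$ vanish and
$\tau_ec_1c_2\to2\pi N+\pi/2$, so that $P_+-P_-\to\sin\Theta$. Hence the sine
cannot be replaced by a smaller function.
\end{enumerate}
In the second case with $\Theta=\pi/2$, the Majorana phase changes the survival
probability from zero to one. Yet the antineutrino flux, which is at most
$\beta^2$, tends to zero, and $m/E$ is as small as we wish for large $N$. The
effect is refractive, and it is not limited by the probability of violating
lepton number.

Let us next ask how much information on the phases is contained in the $\nu_e$
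survival probability $P_{ee}$, for any $n$ and the potential (\ref{ord}). We
choose the convention $U_{ek}=u_ke^{i\alpha_k}$ with $u_k\geq0$, in which the
effective mass of neutrinoless double-$\beta$ decay is
$|\sum_ku_k^2m_ke^{2i\alpha_k}|$. Then
$W_{jk}=V_eu_ju_k+V_{\text{NC}}\delta_{jk}$ is real, and so is the vector
$\varphi_{\text{S}}=\varphi_{\text{D}}=\varphi$, with
$\varphi_k\propto c_ku_k$. The term $gr$ in Eq.~(\ref{fr}) is of second order
in the potential. Hence, exactly in $m/E$,
\begin{equation}
T=e^{ipL}-i\int_0^Le^{ip(L-z)}\,[h(z)+p]\,e^{ipz}\,dz+O(V^2)\,.
\end{equation}
Averaging over the distance between the source and the medium removes the
interference of different incoming masses and gives
$\overline P_{ee}=\sum_k\varphi_k^2\,|(\varphi^TT)_k|^2$. We expand this
expression and combine the terms $(j,k)$ and $(k,j)$, using $h_{kj}=h_{jk}^*$.
The result is
\begin{align}
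\overline P_{ee}=\sum_k\varphi_k^4
&+2\sum_{j<k}u_ju_k\varphi_j\varphi_k(\varphi_k^2-\varphi_j^2)
\nonumber\\
&\quad\times\int_0^LV_e(z)
\left[c_jc_k\sin\Phi_{jk}-s_js_k\sin(\Phi_{jk}+2\alpha_j-2\alpha_k)\right]dz
+O(V^2)\,,
\label{regen}
\end{align}
with $\Phi_{jk}=(p_j-p_k)(L-z)$. For $m/E\to0$ the first term in brackets gives
the known low-density formula for regeneration in the Earth \cite{IS}.

Suppose that the $\varphi_k$ are nonzero and distinct, and that the differences
$p_j-p_k$ are distinct, as is the case for the three known neutrinos at
$E\gg m_1$. As a function of the distance between a thin layer and the
detector, each pair $(j,k)$ in Eq.~(\ref{regen}) then oscillates with its own
frequency. Its complex amplitude is a nonzero multiple of
$c_jc_k-s_js_ke^{2i(\alpha_j-\alpha_k)}$, with a factor fixed by the layer, the
masses and the $u_k$. Given these, $P_{ee}$ determines all the
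$e^{2i(\alpha_j-\alpha_k)}$. This is all there is to determine, because the
sign of a Majorana field and a common phase are unobservable. In particular,
the cancellation of the phases in ordinary matter fails for every physically
nontrivial change of $\alpha$.

The signs of the phases are singled out by an exact symmetry, which extends the
profile-reversal relation of ultrarelativistic oscillations \cite{AHLO}. Let
$(F,R)$, with $R(L)=0$, solve Eq.~(\ref{fr}) for the reversed profile $V(L-z)$
and the phases $-\alpha$. Since $W$ is real, its coefficients are $h^*(L-z)$,
$\bar h^*(L-z)$ and $g^*(L-z)$. Direct differentiation shows that
\begin{equation}
F(L-z)^Tf(z)-R(L-z)^Tr(z)
\end{equation}
does not depend on $z$. Equating its values at $z=0$ and $z=L$, we get
$F(L)^Tf(0)=F(0)^Tf(L)$, i.e.\ $T^{\text{rev}}(-\alpha)=T(\alpha)^T$. Since
$\varphi$ is real,
\begin{equation}
P_{ee}^{\text{rev}}(\alpha)=P_{ee}(-\alpha)
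\label{mirror}
\end{equation}
to all orders in $V$ and in $m/E$. For Dirac neutrinos the same proof gives
$P_{ee}^{\text{rev}}=P_{ee}$, whatever the Dirac phases. For Majorana neutrinos,
with the same averaging as above, Eq.~(\ref{regen}) gives
\begin{align}
\overline P_{ee}-\overline P{}_{ee}^{\,\text{rev}}
=-4\sum_{j<k}&u_ju_k\varphi_j\varphi_k(\varphi_k^2-\varphi_j^2)\,s_js_k
\sin(2\alpha_j-2\alpha_k)
\nonumber\\
&\times\int_0^LV_e\cos\Phi_{jk}\,dz+O(V^2)\,.
\end{align}
Under the same nondegeneracy conditions, exchanging source and detector leaves
$P_{ee}$ unchanged for all profiles if and only if all
$\sin(2\alpha_j-2\alpha_k)$ vanish. This is a violation of time reversal in a
survival probability, present already for two flavors and due only to the
Majorana phases. (For $n>2$, loop corrections to Eq.~(\ref{ord}) which
distinguish $\nu_\mu$ from $\nu_\tau$ would let the Dirac phase contribute.)

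Let us finally turn to media which move, fluctuate, absorb, or become entangled
with the neutrino. As is usual in studies of decoherence, we now work in the
one-neutrino sector, neglecting pair creation. We keep both helicities and all
momenta $|\bm p|\geq p_0$, and we take the tensor product with the Hilbert
space of an arbitrary environment. A state of mass $m_k$ and energy $E_k$ has
the spinor
\begin{equation}
(\psi_L,\psi_R)=
\begin{cases}
(\hat c\,\omega_-,\ \hat s\,\omega_-)&\text{for negative helicity},\\
(\hat s\,\omega_+,\ \hat c\,\omega_+)&\text{for positive helicity},
\end{cases}
\qquad
\hat c,\hat s=\sqrt{\frac{E_k\pm|\bm p|}{2E_k}}\,,
\label{spinor}
\end{equation}
where $\omega_\pm$ are the two-component helicity eigenspinors and
$\hat s\leq\epsilon\equiv m_1/2p_0$. We call $J$ this isometric map from states
to spinor wave functions, and $J_L$ its left-handed part.

A lepton-number-conserving coupling has the form $\psi_L^\dagger A_L\psi_L$,
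where $A_L$ can act on flavor, spin, position and the environment. Between
Majorana states it has two contractions, whose sum is
\begin{equation}
J^\dagger AJ\,,
\qquad
A=\begin{pmatrix}A_L&0\\0&A_R\end{pmatrix}.
\label{A}
\end{equation}
The block $A_R$ is the charge conjugate of $A_L$, multiplied by the phases as
in Eq.~(\ref{Wt}). Thus neither $A_L$ nor $\|A\|$ depends on $\alpha$. For
example, Eq.~(\ref{field}) corresponds to $A_L=W^0+\bm\sigma\cdot\bm W$ and
$A_R=-\widetilde W^0+\bm\sigma\cdot\widetilde{\bm W}$. We allow the evolution
\begin{equation}
\partial_t\rho=-i(H\rho-\rho H^\dagger)
+\sum_j\left(K_j\rho K_j^\dagger-\tfrac12\{K_j^\dagger K_j,\rho\}\right),
\label{lind}
\end{equation}
with $H=H_0+J^\dagger AJ$ and $K_j=J^\dagger A_jJ$. Here $H_0$ is the sum of
the free Hamiltonians of the neutrino and of the environment. The operators
$A(t)$ and $A_j(t)$ are bounded and of the form (\ref{A}), with
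$i(A-A^\dagger)\geq0$ to allow for absorption. Since the environment is part of
the system, memory effects are included. The integrated strength of the
couplings is
\begin{equation}
\kappa=\int\Big(\|A\|+2\sum_j\|A_j\|^2\Big)dt\,.
\end{equation}
Production and detection couple to $\psi_L$. Denoting by $\Lambda$ the
evolution map of Eq.~(\ref{lind}), we therefore consider the probability
\begin{equation}
P=\text{Tr}\!\left[\Pi\,J_L\,\Lambda(J_L^\dagger\rho_0J_L)\,J_L^\dagger\right].
\label{Pgen}
\end{equation}
The density matrix $\rho_0$ and the measurement operator $0\leq\Pi\leq1$ are
arbitrary operators on the left-handed wave functions and the environment,
independent of $\alpha$. The environment can include the charged lepton created
with the neutrino.

In order to bound the dependence on $\alpha$, we replace $\hat s$ with
$\lambda\hat s$ in Eq.~(\ref{spinor}), leaving $H_0$ unchanged. This defines
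$J(\lambda)$ and $P(\lambda)$ for $|\lambda|\leq1$, with $\|J\|\leq1$,
$\|\partial_\lambda J\|\leq\epsilon$ and $\partial_\lambda^2J=0$. At
$\lambda=0$ only negative helicity is produced, helicity is conserved, and only
the left-handed blocks act on the state. Hence $P(0)$ does not depend on
$\alpha$, and it is the same for Dirac and Majorana neutrinos.

Moreover, $P(\lambda)$ is even. Indeed, let $Z=\pm1$ on negative and positive
helicity, and $\Gamma=\pm1$ on $\psi_L$ and $\psi_R$. Then
$J(-\lambda)=\Gamma J(\lambda)Z$ and $J_L(-\lambda)=J_L(\lambda)Z$. Since
$\Gamma$ commutes with $A$ and $A_j$, and $Z$ commutes with $H_0$, changing the
sign of $\lambda$ conjugates $H$ and $K_j$ by $Z$. All the factors $Z$ then
cancel in Eq.~(\ref{Pgen}). It follows that
\begin{equation}
|P(1)-P(0)|\leq\tfrac12\max_\lambda|\partial_\lambda^2P|\,.
\label{taylor}
\end{equation}

For every $\lambda$, the evolution over any time interval is completely
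positive and does not increase the trace, so it is a contraction in the trace
norm. Apart from $H_0$, the generator $\mathcal G$ in Eq.~(\ref{lind}) consists
of terms with two factors of $J$ and total weight $2\|A\|$, and terms with four
factors of $J$ and total weight $2\sum_j\|A_j\|^2$. Therefore
\begin{equation}
\int\|\partial_\lambda\mathcal G\|\,dt\leq4\epsilon\kappa\,,
\qquad
\int\|\partial_\lambda^2\mathcal G\|\,dt\leq12\epsilon^2\kappa\,.
\end{equation}
Differentiating the time-ordered exponential, we get
$\|\partial_\lambda\Lambda\|\leq4\epsilon\kappa$ and
$\|\partial_\lambda^2\Lambda\|\leq12\epsilon^2\kappa+16\epsilon^2\kappa^2$.
Taking into account also the four explicit factors of $J_L$ in
Eq.~(\ref{Pgen}),
\begin{equation}
|\partial_\lambda^2P|
\leq12\epsilon^2+2(4\epsilon)(4\epsilon\kappa)+12\epsilon^2\kappa+16\epsilon^2\kappa^2
\leq4\epsilon^2(3+2\kappa)^2\,.
\end{equation}
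Applying Eq.~(\ref{taylor}) to two sets of phases, we obtain
\begin{equation}
\boxed{\;
|P(\alpha)-P(\alpha')|\leq\frac{m_1^2}{p_0^2}\,(3+2\kappa)^2\,.
\;}
\label{open}
\end{equation}
The same bound holds for the difference between Majorana and Dirac neutrinos.

The quadratic growth with $\kappa$ cannot be avoided in this generality, because
of the helicity transitions of Refs.~\cite{CFV,DKR}. Take two neutrinos with
masses tending to a common value $m$, moving along $z$ in a uniform transverse
current, with $W^x=v\sigma_1$ in mass space. The helicity-changing element of
$H$ is $\hat c\hat s\,(W^x+\widetilde W^x)$. It equals $mW^x/E$ for
$\alpha_1=\alpha_2$ and vanishes for $\alpha_1-\alpha_2=\pi/2$. With
$\kappa=vt$, the two probabilities of detecting negative helicity differ by
$\hat c^4\sin^2(m\kappa/E)$. For $1\ll\kappa\ll E/m$ this is one quarter of the
bound (\ref{open}).

For $m_1\leq0.1\,\text{eV}$, $p_0=1\,\text{GeV}$ and $\kappa\leq10$, which allows
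strong damping, the bound is below $10^{-17}$. It is then natural to ask where
the large effects of Refs.~\cite{BF,CGL,BD,DPU} come from. In those models the
dissipator or the decay matrix is specified in the mass basis and is kept fixed
while $\alpha$ is varied. In our notation this amounts to
$A_L\to D(\alpha)A_LD^\dagger(\alpha)$, which is a change of the couplings of the
environment to the flavor neutrinos. By Eq.~(\ref{open}), a Dirac neutrino with
the same couplings has the same probabilities, to the above accuracy. Hence, if
these couplings conserve lepton number, the phase which is measured belongs to
the environment and says nothing about the nature of the neutrino.
Equation~(\ref{open}) does not apply to couplings which violate lepton number.

In conclusion, we have replaced the leading-order cancellation of the Majorana
phases in matter \cite{LPST,Giunti} with the inequality (\ref{main}), which
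holds for any number of neutrinos and any planar profile satisfying
Eq.~(\ref{hyp}), and whose leading term cannot be improved. The residual effect
is far too small for present experiments. In principle, however, it can grow to
order one with negligible lepton-number violation, and it fixes all the phases
together with their signs. We have also shown that a lepton-number-conserving
environment of moderate strength cannot amplify it to an observable level.

\raggedright
\end{document}
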